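# Calibrated Inference for High-Dimensional Bayesian Risk Minimization via a Single Learning Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gibbs posterior has one tuning parameter, its learning rate, while the sandwich covariance that it should reproduce has $d(d+1)/2$ entries. It is therefore considered impossible to calibrate in general when $d>1$, which has motivated replacements such as empirical likelihood posteriors. We show that for regression and classification losses this obstruction need not grow with the dimension. Suppose that the covariates are log-concave or have independent entries, and assume no model for the response. Then, up to one deterministic bias vector, a single learning rate calibrates the credible intervals of all but a bounded number of coefficients. For smooth convex losses this holds with $d$ proportional to the sample size $n$, where the sandwich formula itself fails, and a leave-one-out statistic estimates the required scalar. The bias affects $O(d^2/n)$ coefficients, and only boundedly many coefficients of irrelevant covariates. For non-smooth or non-convex losses, all but a vanishing fraction of the intervals are calibrated once $d\to\infty$ and $d=o(n)$. A matching lower bound characterizes the designs for which this happens.

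***Keywords:*** Gibbs posterior; Learning rate; Risk minimization; Misspecified model; High-dimensional inference; Cavity method

## 1 Introduction

We study uncertainty quantification for the minimizer $\theta^*\in\mathbb R^d$ of a risk $\mathcal R(\theta)=\mathbb E\rho(y,x^T\theta)$, when no model is assumed for the response $y$ given the covariates $x$. Examples include misspecified logistic regression, support vector machines, robust regression and quantile regression. The standard Bayesian tool is the Gibbs posterior, which multiplies the prior by $\exp(-\beta n\mathcal R_n)$, where $\mathcal R_n$ is the empirical risk and $\beta$ is a learning rate (Bissiri et al., 2016).

For fixed $d$, the Gibbs posterior has covariance close to $(\beta nH)^{-1}$, where $H$ is the Hessian of the risk. Its center has sampling covariance close to $n^{-1}H^{-1}\Delta H^{-1}$, where $\Delta$ is the covariance of the score. The two agree only under the generalized information equality $H=\beta\Delta$ (Chernozhukov and Hong, 2003). There have been two responses. One replaces the Gibbs posterior, by the penalized exponentially tilted empirical likelihood (PETEL) of Tang and Yang (2021) or by the posterior of Frazier et al. (2023). The other looks for a compromise value of $\beta$ (Syring and Martin, 2019; Lyddon et al., 2019; Onizuka, 2026). Luo and Cacicedo Germano (2026) also measure the mismatch that the best compromise leaves. The calibration theory in these works concerns a fixed number of parameters, or of nonzero parameters.

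When $d$ is proportional to $n$, the sandwich formula is no longer correct (El Karoui et al., 2013; Cattaneo et al., 2018; Sur and Candès, 2019). Exact results for general losses in this regime typically assume that $y$ depends on $x$ through finitely many linear forms (Montanari and Saeed, 2022). Sáenz and Sur (2026) describe posterior marginals in generalized linear models with a planted signal, and leave frequentist coverage open. Yaakoubi et al. (2026) treat general concentrated data by a partly heuristic argument, and take Gaussian behavior of the minimizer as an assumption.

In this article we determine when one learning rate is enough. The answer depends on the design alone, through the size $\Lambda$ of the fluctuations of its quadratic forms. This quantity is bounded for all log-concave designs and all designs with independent entries. We prove three results.

1. For smooth convex losses and $d$ up to a multiple of $n$, one scalar calibrates all but $O(\Lambda^2)$ credible intervals, up to a deterministic bias vector that we also control (Theorem 1 and Corollary 1).
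2. For non-smooth or non-convex losses, the squared calibration errors, *summed over all $d$ coordinates*, are $O(\Lambda^2)$ plus a term that is $o(d)$ when $d=o(n)$ (Theorem 2).
3. For every design there is a response law for which the order $\Lambda^2$ is attained (Theorem 3).

The proof of Theorem 1 uses the cavity method (Talagrand, 2011) together with Stein's method, a combination due to Chatterjee (2010). The new ingredient is that averaging over one held-out observation produces vector fields whose Jacobians are scalar matrices, up to an error of Frobenius norm $O(\Lambda)$. This replaces both a model for $y$ and a Gaussian approximation for $x^T\theta$. The duality behind it is standard in convex geometry (Eldan, 2013; Letwin, 2026). Concentration of quadratic forms is a familiar hypothesis in random matrix theory (Bai and Zhou, 2008) and in the study of leverages (Anatolyev and Yaskov, 2017). Approximate proportionality of $H$ and $\Delta$ was observed empirically in neural networks by Thomas et al. (2020).

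Section 2 formulates the problem, Section 3 describes the procedure, and Section 4 states the results. Section 5 discusses their limitations. Examples are in Appendix A, and proofs are in Appendices B and C.

## 2 Background and Problem Formulation

We observe i.i.d. copies $z_i=(x_i,y_i)$, $i\le n$, of $z=(x,y)$, where $x\in\mathbb R^d$, $d\ge2$, and $\Sigma=\mathbb E xx^T$ is nonsingular. The loss is $\rho(y,x^T\theta)+\frac\lambda2\theta^T\Sigma\theta$. Its expectation and sample mean are $\mathcal R$ and $\mathcal R_n$. We write $\psi$ and $\rho''$ for the first two derivatives of $\rho(y,t)$ in $t$.

After a linear change of coordinates we take $\Sigma=I$. The main case is $\lambda=0$, in which the procedure below does not use $\Sigma$. In that case we put
$$H=\nabla^2\mathcal R(\theta^*),\qquad \Delta=\mathbb E[\psi(y,x^T\theta^*)^2xx^T].$$

### 2.1 Notation

The Euclidean, Frobenius and $L^p$ norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_p$, and $B_r(\theta)$ is a closed ball. The Kolmogorov and Wasserstein distances are $d_K$ and $W_1$, and $\Phi$ is the standard normal distribution function. We set $\omega=\|x\|^2/d$, so that $\mathbb E\omega=1$.

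The assumptions involve constants $L\ge1$ and $R\ge1$. Learning rates lie in $[1/B,B]$ for a fixed $B\ge5L^3$. The letter $C$ denotes positive constants that depend only on $(L,R,B)$.

### 2.2 Gibbs posterior and calibration error

Given a prior density $\pi$, the Gibbs posterior is
$$\Pi(d\theta)\propto\exp\{-\beta n\mathcal R_n(\theta)\}\,\pi(\theta)\,d\theta .$$
We write $\bar\theta$ for its mean and $\theta^\circ=\mathbb E\bar\theta$.

For a unit vector $u$ and a target $\theta^\dagger$, let $U=\Pi(u^T\theta\le u^T\theta^\dagger)$. All one-sided credible intervals for $u^T\theta^\dagger$ have exact coverage precisely when $U$ is uniform. We therefore define
$$\operatorname{err}(u;\theta^\dagger)=\int_0^1|\mathbb P(U\le\alpha)-\alpha|\,d\alpha=W_1(U,\mathrm{Unif}[0,1]).$$
At every level, the equal-tailed interval has coverage error at most $2\sqrt{2\operatorname{err}}$.

We call unit vectors $u_1,\dots,u_m$ a *frame* if $\sum_ju_ju_j^T\preccurlyeq LI$. This implies $m\le Ld$. Orthonormal bases are frames. So are the directions that represent the original regression coefficients, if the condition number of $\Sigma$ is at most $L$.

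### 2.3 The generalized information equality in high dimensions

For $p=1,2$, define
$$\Lambda_p=\sup\{\|x^TAx\|_p:\ A=A^T,\ \operatorname{tr}A=0,\ \|A\|_F=1\}.$$

Letwin (2026, Theorem 1.2) proves that $\operatorname{Var}(x^TAx)\le8\|A\|_F^2$ for every centered isotropic log-concave $x$ and every symmetric $A$. Hence $\Lambda_2^2\le8$ for such designs. Expanding the square shows that $\Lambda_2=O(1)$ also for independent centered entries with bounded fourth moments. In both cases $\Lambda_2$ stays bounded if we multiply $x$ by an independent bounded scalar with unit second moment, or if we append an intercept. By contrast, an equal mixture of $N(0,I\pm S/2)$, with $S$ a traceless diagonal sign matrix, has $\Lambda_2\asymp\sqrt d$.

**Lemma 1.** *For every scalar function $w$ of $z$,*
$$\mathbb E[w\,xx^T]=\mathbb E[w\omega]\,I+K,\qquad \|K\|_F\le\min\{\Lambda_1\|w\|_\infty,\ \Lambda_2\|w\|_2\}.$$

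*Proof.* The matrix $K$ is symmetric and traceless, so $\|K\|_F^2=\mathbb E[w\,x^TKx]$. Apply Hölder's inequality. ∎

Both $H$ and $\Delta$ have this form. However the response depends on $x$, the information equality can therefore fail appreciably in only $O(\Lambda_1^2)$ directions.

## 3 Calibration with a Single Scalar

When $d$ is proportional to $n$, the matrices $H$ and $\Delta$ no longer determine the relevant variances, so we estimate the ratio of the variances directly. Let $\Pi_{-i}$ be $\Pi$ with the factor $e^{-\beta\rho(y_i,x_i^T\theta)}$ removed. Define
$$\hat\tau=\frac{\beta^2}{d}\sum_{i=1}^n\Big(\int\psi(y_i,x_i^T\theta)\,\Pi(d\theta)\Big)^2\operatorname{Var}_{\Pi_{-i}}(x_i^T\theta). \tag{1}$$
This statistic estimates the ratio of sampling variance to posterior variance. It can be computed from one posterior sample with importance weights $e^{\beta\rho(y_i,x_i^T\theta)}$, and it needs no matrix inversion. For fixed $d$ and $\lambda=0$ it approximates $\beta\operatorname{tr}(H^{-1}\Delta)/d$.

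One can use (1) to check a learning rate, since a calibrating rate has $\hat\tau\approx1$. One can also fix any $\beta$ and report the *dilated posterior*, which is the law of
$$\bar\theta+\sqrt{\hat\tau}\,(\theta-\bar\theta),\qquad\theta\sim\Pi .$$
The dilated posterior requires no tuning.

## 4 Theoretical Results and their Consequences

The first two assumptions are in force throughout.

**Assumption A.1.** $\mathbb Exx^T=I$, and $\mathbb E\exp(|u^Tx|/L)\le2$ for all unit vectors $u$.

**Assumption A.2.** The prior has density $e^{-V}$ on a compact convex set $\Theta$, where $V$ is convex and $L$-Lipschitz, and $B_1(\theta^*)\subset\Theta\subset B_R(0)$.

Assumption A.1 implies (Appendix C.3) that
$$1\le\Lambda_2\le C\sqrt d,\qquad \Lambda_2^3/(Cd)\le\Lambda_1\le\Lambda_2. \tag{2}$$

We also need one of the following two conditions. The second covers regularized classification with any bounded ratio $d/n$.

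**Assumption A.3.** $\lambda=0$, $\Delta\succcurlyeq I/L$, and $\mathcal R(\theta)-\mathcal R(\theta^*)\ge\|\theta-\theta^*\|^2/L$ on $\Theta$.

**Assumption A.3′.** $1/L\le\lambda\le L$, $d\le Ln$, and $|\psi(y,t)|\ge e^{-L|t|}/L$. Also $\mathbb E\exp((u^Tx)^2/L^2)\le2$ for all unit $u$, and $\Theta=B_R(0)$ with $R$ larger than a constant determined by $(L,B)$.

### 4.1 Analysis of the Gibbs posterior with smooth loss

**Assumption B.1.** For each $y$, the function $\rho(y,\cdot)$ is convex, and its first three derivatives are bounded by $L$.

This assumption places no smoothness or structural condition on the law of $y$ given $x$.

We call a direction $u$ *irrelevant* if $\mathbb E[u^Tx\mid x-uu^Tx,\,y]=0$. For the $j$th original coefficient, this says that $\mathbb E[x_j\mid x_{-j},y]$ is a linear function of $x_{-j}$. It holds if $x_j$ is centered and independent of $(x_{-j},y)$. It also holds if $x$ is centered Gaussian and $y$ is independent of $x_j$ given $x_{-j}$.

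**Theorem 1.** *There is $\kappa_0=\kappa_0(L,R,B)>0$ with the following property. Assume B.1, and either A.3 with $d\le\kappa_0n$, or A.3′. For each $\beta\in[1/B,B]$ there are deterministic numbers $v,\tau\in[1/C,C]$ and a deterministic matrix $M\succcurlyeq0$ with*
$$\operatorname{tr}M\le C\Lambda_2^2$$
*such that the following hold for every unit vector $u$, with $\eta=(u^TMu)^{1/2}$.*

1. *The posterior law $\Pi_u$ of $u^T\theta$ satisfies $\mathbb E\,d_K\big(\Pi_u,N(u^T\bar\theta,v/n)\big)\le C\eta^{1/3}$.*
2. *The posterior mean satisfies $W_1\big(\sqrt n\,u^T(\bar\theta-\theta^\circ),N(0,\tau v)\big)\le C\eta^{1/2}$.*
3. *$\mathbb E|\hat\tau-\tau|\le C(\Lambda_2^2/d)^{1/4}$.*
4. *If $u$ is irrelevant, then $u^T\theta^*=0$ and $\min\{\sqrt n|u^T\theta^\circ|,1\}\le C\eta$.*
5. *Under A.3, $\|\theta^\circ-\theta^*\|\le Cd/n$, and there is a deterministic learning rate $\beta_n$ at which $\tau=1$.*

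**Corollary 1.** *Under the assumptions of Theorem 1, consider the dilated posterior at any $\beta\in[1/B,B]$ or, under A.3, the Gibbs posterior itself at $\beta_n$. For every frame,*
$$\sum_j\operatorname{err}(u_j;\theta^\circ)^6\le C\Lambda_2^2,\qquad\sum_{j:\ u_j\text{ irrelevant}}\operatorname{err}(u_j;\theta^*)^6\le C\Lambda_2^2 .$$
*Under A.3 we also have*
$$\sum_j\operatorname{err}(u_j;\theta^*)^6\le C(\Lambda_2^2+d^2/n).$$
*In either case, for each $\varepsilon\in(0,1)$ there is a subspace of codimension at most $C\varepsilon^{-6}\Lambda_2^2$ in which every unit vector has $\operatorname{err}(u;\theta^*)\le\varepsilon$.*

For a log-concave design, the number of intervals with error above $\varepsilon$ for the target $\theta^\circ$ is thus bounded independently of $n$ and $d$. The same holds for $\theta^*$ if $d=O(\sqrt n)$, and it holds for the irrelevant coefficients of $\theta^*$ even if $d$ is proportional to $n$. Some allowance for bias is to be expected in that regime, since even correctly specified logistic regression inflates its nonzero coefficients (Sur and Candès, 2019).

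### 4.2 Analysis of the Gibbs posterior with non-smooth loss

**Assumption B.2.** Each $\rho(y,\cdot)$ is absolutely continuous with $|\psi|\le L$. The function $t\mapsto\mathbb E[\psi(y,t)\mid x]$ has a derivative that is bounded by $L$ and $L$-Lipschitz. For some $\gamma\in(0,1]$,
$$\mathbb E[(\psi(y,t)-\psi(y,t'))^2\mid x]\le L^2|t-t'|^{2\gamma}.$$

Convexity is not required. Quantile regression has $\gamma=1/2$, and B.1 implies B.2 with $\gamma=1$.

**Theorem 2.** *Assume A.3 and B.2, and put $\beta^*=\operatorname{tr}H/\operatorname{tr}\Delta$. Let $\hat\beta\in[1/B,B]$ be any learning rate, which may depend on the data. Then for every frame the Gibbs posterior satisfies*
$$\sum_j\operatorname{err}(u_j;\theta^*)^2\le C\Big\{\Lambda_1^2+d\,(d/n)^\gamma+d\,(\mathbb E|\hat\beta-\beta^*|)^2\Big\}.$$

If $\Lambda_1^2=o(d)$ and $d=o(n)$, any consistent estimate of the single number $\beta^*$ therefore calibrates all but a vanishing fraction of the intervals.

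### 4.3 Necessity of the condition on the design

**Theorem 3.** *Let $x$ satisfy A.1 and let $\rho(y,t)=|y-t|$. There are a function $\sigma(x)\in[1,2]$ and an orthonormal basis $u_1,\dots,u_d$ such that, if $y\mid x\sim N(0,\sigma(x)^2)$, then every deterministic $\beta\in[1/B,B]$ gives*
$$\sum_j\operatorname{err}(u_j;\theta^*)^2\ge\Lambda_1^2/C-Cd\,(d/n)^{1/2}.$$

By (2), the conditions $\Lambda_1^2=o(d)$ and $\Lambda_2^2=o(d)$ are equivalent. Theorems 2 and 3 therefore give a characterization.

**Corollary 2.** *For a sequence of designs satisfying A.1 with $d=o(n)$, the following are equivalent.*

1. *$\Lambda_2^2=o(d)$.*
2. *For all losses, priors and response laws satisfying A.2, A.3 and B.2 with fixed constants, there are deterministic learning rates, bounded away from $0$ and $\infty$, such that $d^{-1}\sum_j\operatorname{err}(u_j;\theta^*)^2\to0$ uniformly over orthonormal bases.*

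The first condition fails for every fixed $d\ge2$. For log-concave designs it holds as soon as $d\to\infty$.

## 5 Discussion

The failure of the generalized information equality costs a total squared calibration error of order $\Lambda_1^2$ in the worst case. For many designs this is a constant shared among all $d$ coefficients. A scalar correction then suffices for nearly all of them, and for convex losses it preserves the log-concavity of the posterior.

The theorems bound the number of exceptional coefficients but do not identify them. A covariate that drives the heteroskedasticity will typically be exceptional, and inference on it still calls for a method such as PETEL. Without regularization, Theorem 1 needs $d/n$ below a constant that we have not optimized. We do not claim that the exponent 6 is sharp. Joint credible sets, and non-smooth losses with $d$ proportional to $n$, are not treated here.

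# Appendix

## A Applications of the Theoretical Results

Assumption A.1 bounds fourth moments, so there is $T_0=T_0(L)$ with
$$\mathbb E[(u^Tx)^2\mathbf 1(|x^T\theta|\le T_0R)]\ge1/2\qquad(\|u\|=1,\ \|\theta\|\le R). \tag{3}$$

### A.1 Example: Classification

For the logistic loss with $y=\pm1$, Assumption B.1 holds, and $\rho''$ and $|\psi|$ are bounded below on bounded intervals. By (3), Assumption A.3 holds after enlarging $L$. Theorem 1 thus applies to every label distribution whose risk minimizer satisfies A.2.

The same is true of the smoothed hinge loss $\frac12(\sqrt{s^2+\epsilon^2}+s)$, $s=1-yt$, used by Tang and Yang (2021). Both losses also satisfy the lower bound on $|\psi|$ in A.3′.

### A.2 Example: Quantile Regression

At quantile level $q$ we have $\psi=\mathbf 1(y<t)-q$, and $\Pi$ is the asymmetric Laplace posterior. Suppose that the conditional density $p(t\mid x)$ is bounded, is Lipschitz in $t$, and is bounded below at $t=x^T\theta^*$. Then B.2 holds with $\gamma=1/2$.

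The Hessian of the risk is bounded below near $\theta^*$, so convexity gives the growth condition in A.3. Also $\Delta\succcurlyeq\min(q,1-q)^2I$. If the conditional quantile is linear, then
$$\beta^*=\frac{\mathbb E[\omega\,p(x^T\theta^*\mid x)]}{q(1-q)}.$$
This is the rate one would use for i.i.d. errors, with the error density replaced by its weighted average.

## B Proof of Main Results

We use two lemmas, which are proved in Appendix C. Put
$$g_n(\theta)=\frac1n\sum_i\psi(y_i,x_i^T\theta)x_i,\qquad e(\theta)=\sqrt n\,\{g_n(\theta)-g_n(\theta^*)-H(\theta-\theta^*)\}.$$

**Lemma 2.** *Assume A.3 and B.2, and let $d\le T\le n$. For any data-dependent learning rate in $[1/B,B]$,*
$$\mathbb E\,\Pi(\|\theta-\theta^*\|^2>CT/n)\le Ce^{-T},\qquad\mathbb E\int\|e\|^2d\Pi\le Cd(d/n)^\gamma .$$

For a probability measure $\mu$, let $\langle\cdot\rangle$ denote integration over independent draws from $\mu$. For an observation $z$ and a function $\varphi$ of $(y,x^T\theta)$, define
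$$G_z(\theta)=\frac{e^{-\beta\rho(y,x^T\theta)}}{\langle e^{-\beta\rho(y,x^T\theta)}\rangle},\qquad\bar\varphi(z)=\langle\varphi\,G_z\rangle .$$
Adding the observation $z$ turns $\mu$ into $G_z\mu$. We write $\mathbb E_z$ for expectation over a fresh observation with $\mu$ fixed.

**Lemma 3.** *Under the assumptions of Theorem 1 there is a ball $\Theta_0\subset\Theta$ of radius at least $1/C$, not depending on $\beta$, with the following properties. Its center is $\theta^*$ under A.3 and $0$ under A.3′.*

1. *$\mathbb E\exp(100BL|x^T(\theta-\theta')|)\le C$ for all $\theta,\theta'\in\Theta_0$.*
2. *With probability at least $1-Ce^{-n/C}$, we have $\sum_{i\le n-2}\rho''(y_i,x_i^T\theta)x_ix_i^T+n\lambda I\succcurlyeq nI/(4L)$ on $\Theta_0$.*
3. *The expected mass of $\Pi$ outside the concentric ball of half the radius is at most $Ce^{-n/C}$. So is the expected mass of $\Pi_{-i}$ outside $\Theta_0$.*
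4. *For every $\mu$ on $\Theta_0$ we have $\mathbb E_z[\omega\bar\psi^2]\ge1/C$. Under A.3 this lower bound may be taken to be $1/(4L)$.*

### B.1 Proof of Theorem 1

We may assume that $n$ is large. By Lemma 3(3), restricting $\Pi$ and $\Pi_{-i}$ to $\Theta_0$ changes the quantities in the theorem by exponentially small amounts in expectation. We therefore work with
$$\mu_k(d\theta)\propto\mathbf 1_{\Theta_0}(\theta)\exp\Big\{-V(\theta)-\frac{\beta n\lambda}2\|\theta\|^2-\beta\sum_{i\le k}\rho(y_i,x_i^T\theta)\Big\}d\theta,\qquad k=n-2,\ n-1,\ n .$$

On the event in Lemma 3(2), the inequality of Brascamp and Lieb (1976) gives, for these measures and their product powers,
$$\operatorname{Var}_\mu F\le\frac{4L}{\beta n}\langle\|\nabla F\|^2\rangle . \tag{4}$$
The complement of this event has exponentially small probability, and the quantities below have moments bounded by powers of $n$. We omit its contribution.

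Jensen's inequality gives $G_z(\theta)^{\pm1}\le\int e^{\beta L|x^T(\theta-\theta')|}\mu(d\theta')$. Hence, for every $\mu$ on $\Theta_0$,
$$\sup_{\theta\in\Theta_0}\|G_z(\theta)^{\pm1}\|_{100}\le C. \tag{5}$$
By A.1, all fixed moments of $\omega$ and $u^Tx$ are bounded. We combine these facts with Hölder's inequality without further comment.

**Step 1: Averaging over one observation.** Isotropy gives $\|\mathbb E_z[wx]\|\le\|w\|_2$. If $\nabla_\theta F(z,\theta)=w(z,\theta)x$ with $\sup_\theta\|w\|_2\le C$, it follows from (4) that
$$\operatorname{Var}_\mu(\mathbb E_zF)\le C/n. \tag{6}$$
The same bound holds for functions of up to four draws. Next, for every function $F$ of $\theta$,
$$\|\operatorname{Cov}_\mu(F,G_z)\|_8\le Cn^{-1/2}(\operatorname{Var}_\mu F)^{1/2}. \tag{7}$$
To prove (7), take $g(z)$ with $\|g\|_{8/7}\le1$. Then $\mathbb E_z[g\operatorname{Cov}_\mu(F,G_z)]=\operatorname{Cov}_\mu(F,\mathbb E_z[gG_z])$. The derivative of $\mathbb E_z[gG_z]$ in a unit direction $a$ is at most $\beta L\|G_z\|_{16}\|a^Tx\|_{16}\le C$. Apply Cauchy–Schwarz and (4), and take the supremum over $g$.

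**Step 2: The effect of adding an observation.** Let $\mu=\mu_{n-2}$ and $\mu'=G_{z'}\mu$, with $z'$ fresh. Let $\varphi$ be bounded. When $\mu$ is replaced by $\mu'$, the value $\bar\varphi(z)$ changes by exactly
$$\delta=\frac{c_1}{1+c_0},\qquad c_0=\operatorname{Cov}_\mu(G_z,G_{z'}),\qquad c_1=\operatorname{Cov}_\mu((\varphi-\bar\varphi)G_z,G_{z'}).$$
Applying (7) in $z'$ and then (5) in $z$ gives $\|c_0\|_8+\|c_1\|_8\le Cn^{-1/2}$. Also $(1+c_0)^{-1}\le\langle G_z^{-1}G_{z'}^{-1}\rangle$, which is bounded in $L^8$. Therefore
$$\|\delta\|_4\le Cn^{-1/2},\qquad\|\delta-c_1\|_2=\|c_0\delta\|_2\le C/n. \tag{8}$$

Define
$$Q(\mu)=\beta^2\mathbb E_z[\omega\bar\psi^2],\qquad A(\mu)=\mathbb E_z\big[\omega\langle(\beta\rho''-\beta^2\psi^2)G_z\rangle\big]+Q(\mu).$$
Each is a sum of terms $\mathbb E_z[\omega\bar\varphi]$ or $\mathbb E_z[\omega\bar\varphi^2]$, where $\varphi$ and its derivative in $t$ are bounded. By (8), the increment of such a term equals $\mathbb E_z[bc_1]+O(1/n)$ in $L^2(z')$, with $b=\omega$ or $b=2\omega\bar\varphi$. Moreover,
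$$\mathbb E_z[bc_1]=\operatorname{Cov}_\mu\big(\mathbb E_z[b(\varphi-\bar\varphi)G_z],\,G_{z'}\big),$$
which is $O(1/n)$ in $L^2$ by (6) and (7). Set $A=\mathbb EA(\mu_{n-1})$ and $Q=\mathbb EQ(\mu_{n-1})$. The Efron–Stein inequality and the bound on the increments give
$$\mathbb E(A(\mu_k)-A)^2+\mathbb E(Q(\mu_k)-Q)^2\le C/n,\qquad k=n-2,\ n-1. \tag{9}$$

Similarly, the mean $\bar\theta(\mu)$ changes by $\operatorname{Cov}_\mu(\theta,G_{z'})$. By (7), each one-dimensional projection of this vector is $O(1/n)$ in $L^8$. The same applies to $\mu=\mu_{n-1}$. With $\theta^\bullet=\mathbb E\bar\theta(\mu_{n-1})$, we obtain
$$\operatorname{Var}(u^T\bar\theta(\mu_k))\le C/n\quad(k=n-1,\ n),\qquad\|\theta^\bullet-\theta^\circ\|\le C/n. \tag{10}$$

Finally, define
$$m(\mu)=\beta\mathbb E_z[x\bar\psi],\qquad J(\theta)=\beta\mathbb E_z[x(\psi-\bar\psi)G_z].$$
Taking $\varphi=\psi$ in (8) gives
$$m(\mu')-m(\mu)=\operatorname{Cov}_\mu(J,G_{z'})+r,\qquad r=\beta\mathbb E_z[x(\delta-c_1)],\qquad\mathbb E\|r\|^2\le C/n^2. \tag{11}$$

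**Step 3: Linearization and the matrix $M$.** Let superscripts denote evaluation at independent draws $\theta^1,\dots,\theta^4$. For $\mu=\mu_{n-2}$ and $\mu=\mu_{n-1}$, consider $J$ together with
$$\tilde J(\theta)=\beta\mathbb E_z[x\bar\psi G_z],\qquad\Psi(\theta^1,\dots,\theta^4)=\beta\mathbb E_z\big[x(\psi^1-\psi^2)G_z^1G_z^2G_z^3G_z^4\big].$$
The Jacobian of each field in each argument has the form $\mathbb E_z[w\,xx^T]$. By Lemma 1 it equals $aI+K$, where $a=\mathbb E_z[\omega w]$ and $\|K\|_F\le C\Lambda_2$. By (6), $\operatorname{Var}_\mu a\le C/n$. Since $\langle G_z\rangle=1$, the weights and the means of $a$ are as follows, where $P=G_z^1G_z^2G_z^3G_z^4$.

| Jacobian | Weight $w$ | $\langle a\rangle$ |
|---|---|---|
| $\nabla J$ | $\{\beta\rho''-\beta^2\psi(\psi-\bar\psi)\}G_z$ | $A(\mu)$ |
| $\nabla\tilde J$ | $-\beta^2\bar\psi\,\psi\,G_z$ | $-Q(\mu)$ |
| $\nabla_1\Psi$ | $\{\beta(\rho'')^1-\beta^2\psi^1(\psi^1-\psi^2)\}P$ | $A(\mu)$ |
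| $\nabla_2\Psi$ | $\{-\beta(\rho'')^2-\beta^2\psi^2(\psi^1-\psi^2)\}P$ | $-A(\mu)$ |
| $\nabla_l\Psi$, $l=3,4$ | $-\beta^2\psi^l(\psi^1-\psi^2)P$ | $0$ |

Summing over these finitely many matrices $K$, define
$$M=I/n+\theta^\bullet\theta^{\bullet T}+n^2\mathbb E[rr^T]+\sum\mathbb E\langle K^2\rangle .$$
Then $\operatorname{tr}M\le C\Lambda_2^2$ and $\eta\ge\max\{n^{-1/2},|u^T\theta^\bullet|\}$. Using (9),
$$\mathbb E\langle\|\nabla(u^TJ)-Au\|^2\rangle\le C\eta^2, \tag{12}$$
and the analogous bounds hold for the other rows of the table.

Put $h=\sqrt n\,u^T(\theta-\theta^\bullet)$. By antisymmetry, $\langle\Psi\rangle=0$. Inequality (4) now gives
$$\mathbb E\operatorname{Var}_\mu(\sqrt n\,u^TJ-Ah)+\mathbb E\operatorname{Var}_\mu(\sqrt n\,u^T\tilde J+Qh)+\mathbb E\big\langle\{\sqrt n\,u^T\Psi-A(h^1-h^2)\}^2\big\rangle\le C\eta^2. \tag{13}$$
By (7), (11) and (13), adding an observation changes $u^T(m(\mu)-A\bar\theta(\mu))$ by $O(\eta/n)$ in $L^2$. The Efron–Stein inequality yields
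$$\operatorname{Var}\big(\sqrt n\,u^T\{m(\mu_{n-1})-A\bar\theta(\mu_{n-1})\}\big)\le C\eta^2. \tag{14}$$

By (4) and (10), the left sides of the inequalities in parts 1–4 are at most $C$ whenever $v$ and $\tau$ are bounded. If $\Lambda_2^2/d$ exceeds a fixed constant, these inequalities therefore hold with $M=I$ and $v=\tau=1$. We may thus assume that $\Lambda_2^2/d$ is as small as we wish, so that some direction has small $\eta$. For the same reason, the inequalities in parts 1, 2 and 4 need only be proved for small $\eta$.

**Step 4: Posterior marginals.** Put $D=A+\beta\lambda$, so that $|D|\le C$. Let $f(h^1,\dots,h^4)$ be smooth, with
$$|f|+|\partial_1f|+|\partial_2f|\le b\,(1+|h^1-h^2|+|h^3-h^4|)^3 .$$
We claim that under both $\mu_{n-1}$ and $\mu_n$,
$$\big|\mathbb E\langle(\partial_1-\partial_2)f-D(h^1-h^2)f\rangle\big|\le Cb\eta. \tag{15}$$

By (4), all fixed moments of $h^1-h^2$ are bounded. Under $\mu_n$, integrate by parts in the direction $u$, once in $\theta^1$ and once in $\theta^2$. Use a Lipschitz cutoff that equals one on the ball of half the radius and vanishes on $\partial\Theta_0$. By Lemma 3(3), the cutoff contributes an exponentially small error. The prior contributes $O(bn^{-1/2})$.

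The $n$ loss terms have equal expectations by exchangeability. We evaluate the last one using $\mu_n=G_{z_n}\mu_{n-1}$. This gives
$$\mathbb E\langle(\partial_1-\partial_2)f-\beta\lambda(h^1-h^2)f\rangle_{\mu_n}=\sqrt n\,\mathbb E\langle f\,u^T\Psi\rangle_{\mu_{n-1}}+O(bn^{-1/2}).$$
By (13), the right side equals $A\,\mathbb E\langle(h^1-h^2)f\rangle_{\mu_{n-1}}+O(b\eta)$. For a deterministic function $F$ of four draws, (6) gives
$$|\mathbb E\langle F\rangle_{\mu_n}-\mathbb E\langle F\rangle_{\mu_{n-1}}|=|\mathbb E\operatorname{Cov}_{\mu_{n-1}}(F,\mathbb E_zP)|\le Cn^{-1/2}\big(\mathbb E\langle|F|^2\rangle_{\mu_{n-1}}\big)^{1/2}.$$
This proves (15).

First take $f=(h^1-h^2)\{2-D(h^3-h^4)^2\}$. Then (15) reads $4\,\mathbb E(1-D\operatorname{Var}_\mu h)^2\le C\eta$. Since $0\le\operatorname{Var}_\mu h\le C$ and some direction has small $\eta$, we conclude that $D\ge1/C$. Define
$$v=1/D,\qquad\tau=Qv .$$
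Both lie in $[1/C,C]$, by Lemma 3(4). For every $u$ we have
$$\mathbb E|\operatorname{Var}_\mu h-v|\le C\eta^{1/2}. \tag{16}$$

Next let $\mu=\mu_n$ and $\phi(s)=\langle e^{is(h-\langle h\rangle)}\rangle$. Take
$$f=e^{ish^1}\,\{-is-D(h^3-h^4)\}\,e^{-ish^3}.$$
The average inside (15) then factorizes as
$$\big|\langle\{is-D(h^1-h^2)\}e^{ish^1}\rangle\big|^2=D^2|\phi'(s)+vs\phi(s)|^2 .$$
Hence $\mathbb E|\phi'(s)+vs\phi(s)|\le C\eta^{1/2}(1+|s|)$. Solving the differential equation with $\phi(0)=1$ gives
$$\mathbb E|\phi(s)-e^{-vs^2/2}|\le C\eta^{1/2}\int_0^{|s|}e^{-v(s^2-t^2)/2}(1+t)\,dt\le C\eta^{1/2}\min(|s|,1).$$
Esseen's smoothing inequality, truncated at $\eta^{-1/2}$, bounds the expected Kolmogorov distance by $C\eta^{1/2}\log(1/\eta)\le C\eta^{1/3}$. This is part 1.

**Step 5: Sampling distribution of the posterior mean.** Let $\mu=\mu_{n-1}$ and $\bar h=\langle h\rangle_\mu$. Then $\mathbb E\bar h=0$ and $\mathbb E\bar h^2\le C$. The mean of $h$ under $\mu_n$ is $\bar h+\zeta$, where $\zeta=\operatorname{Cov}_\mu(h,G_{z_n})$. By (7), $\|\zeta\|_8\le Cn^{-1/2}$.

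Let $f$, $f'$ and the Lipschitz constant of $f'$ be bounded by $C$. Integrate the constant function by parts under $\mu_n$ as in Step 4. Multiply by $f(\bar h+\zeta)$, which is symmetric in the observations, and take expectations:
$$\beta\sqrt n\,\mathbb E[u^Tx_n\,\bar\psi(z_n)f(\bar h+\zeta)]+\beta\lambda\,\mathbb E[(\bar h+\zeta+\sqrt n\,u^T\theta^\bullet)f(\bar h+\zeta)]=O(n^{-1/2}).$$
Deleting $\zeta$ from the second term costs $O(n^{-1/2}+|u^T\theta^\bullet|)=O(\eta)$. By Taylor's formula, the first term equals
$$\sqrt n\,\mathbb E[u^Tm(\mu)f(\bar h)]+\mathbb E[f'(\bar h)\operatorname{Cov}_\mu(h,\sqrt n\,u^T\tilde J)]+O(n^{-1/2}).$$
Apply (14) to the first summand and (13) to the second. With $b_0=\sqrt n\,u^T(\mathbb Em(\mu)+\beta\lambda\theta^\bullet)$, we obtain
$$\mathbb E[(b_0+D\bar h)f(\bar h)]-Q\,\mathbb E[f'(\bar h)\operatorname{Var}_\mu h]=O(\eta).$$
The choice $f=1$ shows that
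$$|b_0|\le C\eta. \tag{17}$$
By (16), it follows that $|\mathbb E[\bar hf(\bar h)-\tau vf'(\bar h)]|\le C\eta^{1/2}$.

For a 1-Lipschitz test function, the solution of the Stein equation for $N(0,\tau v)$ satisfies the bounds that we imposed on $f$ (Chen et al., 2011, Lemma 2.4). Thus $W_1(\bar h,N(0,\tau v))\le C\eta^{1/2}$. Part 2 follows from (10) and the bound on $\zeta$.

**Step 6: The statistic $\hat\tau$.** Let $S_i$ be the covariance matrix of the posterior without observation $i$, and let $\omega_i=\|x_i\|^2/d$. The matrix $S_i$ is independent of $x_i$, and (4) gives $\|S_i\|_F\le C\sqrt d/n$. By the definition of $\Lambda_2$,
$$\frac nd\,\mathbb E|x_i^TS_ix_i-\omega_i\operatorname{tr}S_i|\le C\Lambda_2/\sqrt d .$$
Averaging (16) over an orthonormal basis gives $\mathbb E|\frac nd\operatorname{tr}S_i-v|\le C(\Lambda_2^2/d)^{1/4}$. Up to an $L^1$ error of this order, therefore,
$$\hat\tau=\frac vn\sum_iY_i,\qquad Y_i=\beta^2\omega_i\langle\psi(y_i,x_i^T\theta)\rangle_{\mu_n}^2,\qquad\mathbb EY_i=Q .$$

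For $i=n-1,n$, let $Y_i'=\beta^2\omega_i\bar\psi(z_i)^2$, with $\bar\psi$ computed from $\mu_{n-2}$. By (8), $\|Y_i-Y_i'\|_2\le Cn^{-1/2}$. Given $\mu_{n-2}$, the two variables $Y_i'$ are independent with mean $Q(\mu_{n-2})$. So (9) gives $|\operatorname{Cov}(Y_{n-1},Y_n)|\le Cn^{-1/2}$. By exchangeability,
$$\mathbb E\Big|\frac1n\sum_iY_i-Q\Big|\le Cn^{-1/4}\le Cd^{-1/4}.$$
This proves part 3.

**Step 7: Irrelevant directions.** Let $u$ be irrelevant. Conditional Jensen's inequality gives $\mathcal R(\theta-uu^T\theta)\le\mathcal R(\theta)$. The convex function $\mathcal R$ has a unique minimizer, so $u^T\theta^*=0$. Consequently, for $0\le t\le1$, the map $\theta\mapsto\theta-(1-t)uu^T\theta$ sends $\Theta_0$ into itself.

Let $\nu_t$ be the image of $\mu=\mu_{n-1}$ under this map, and put $N(t)=u^Tm(\nu_t)$. Under $\nu_0$, the value $\bar\psi$ depends only on $(x-uu^Tx,y)$, so $N(0)=0$. Differentiating the ratio that defines $\bar\psi$, and using (5), gives
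$$N'(1)=\langle(u^T\theta)\,u^T\nabla(u^TJ)\rangle_\mu,\qquad|N''(t)|\le C\langle(u^T\theta)^2\rangle_\mu .$$

Let $s^2=\mathbb E\langle(u^T\theta)^2\rangle_\mu$. By (4) and (10), $s\le|u^T\theta^\bullet|+Cn^{-1/2}\le C\eta$. Taylor's formula at $t=1$ and (12) yield
$$|u^T\mathbb Em(\mu)-A\,u^T\theta^\bullet|\le C(\eta s+s^2)\le C\eta s .$$
Together with (17), this gives $D|u^T\theta^\bullet|\le C\eta(|u^T\theta^\bullet|+n^{-1/2})$. For small $\eta$ we conclude that $\sqrt n|u^T\theta^\bullet|\le C\eta$. Part 4 follows from (10).

**Step 8: The bias and the calibrating rate.** Assume A.3. Integration by parts gives $\|\mathbb E\int g_n\,d\Pi\|\le C/n$. Since $\mathbb Eg_n(\theta^*)=0$,
$$H(\theta^\circ-\theta^*)=\mathbb E\int(g_n-n^{-1/2}e)\,d\Pi .$$
Lemma 2 with $\gamma=1$, together with $H\succcurlyeq2I/L$, gives $\|\theta^\circ-\theta^*\|\le Cd/n$. This argument does not need $\Lambda_2^2/d$ to be small.

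Lemma 3(4) gives $\beta^2/(4L)\le Q\le\beta^2L^2$. Since $\bar\psi^2\le\langle\psi^2G_z\rangle$, we have $D\le\beta L$. Applying (4) and (16) in a direction with small $\eta$ gives $v\le5L/\beta$. Hence
$$\beta/(4L^2)\le\tau\le5L^3\beta .$$
By dominated convergence, $\tau=Q/D$ is continuous in $\beta$. Since $B\ge5L^3$, it takes the value 1 on $[1/B,B]$. ∎

### B.2 Proof of Corollary 1

Let $T=\sqrt n\,u^T(\bar\theta-\theta^\dagger)$. For the dilated posterior,
$$U=\Pi\big(\sqrt n\,u^T(\theta-\bar\theta)\le-T/\sqrt{\hat\tau}\big).$$
This differs from $\Phi(-T/\sqrt{\tau v})$ by at most the Kolmogorov distance in part 1 of Theorem 1, plus $C|\hat\tau-\tau|$. The bound is trivial when $\hat\tau\le\tau/2$. Parts 1–3 therefore give
$$\operatorname{err}(u;\theta^\dagger)\le C\Big\{\eta^{1/3}+(\Lambda_2^2/d)^{1/4}+\min\big(\sqrt n|u^T(\theta^\circ-\theta^\dagger)|,1\big)\Big\}. \tag{18}$$
The same bound holds for the Gibbs posterior at $\beta_n$, where $\tau=1$.

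Take sixth powers and sum over the frame. The first term contributes at most $CL\operatorname{tr}M$. The second contributes at most $C\Lambda_2^2$, by (2). The third vanishes for $\theta^\dagger=\theta^\circ$ and is controlled by part 4 for irrelevant directions. In general it contributes at most $CLn\|\theta^\circ-\theta^*\|^2$, which part 5 bounds.

It remains to construct the subspace. If the second term in (18) exceeds $\varepsilon/2$, then $d\le C\varepsilon^{-4}\Lambda_2^2$ and there is nothing to prove. Otherwise take the orthogonal complement of $\theta^\circ-\theta^*$ and of the eigenvectors of $M$ with eigenvalue above $\varepsilon^6/C$. ∎

### B.3 Proof of Theorem 2

We may assume that $d/n$ is small, since otherwise the bound is trivial. Fix a unit vector $u$, and put
$$w=H^{-1}u,\quad Z=\sqrt n\,g_n(\theta^*),\quad\sigma^2=u^Tw/\hat\beta,\quad\xi(\theta)=\frac{\sqrt n\,u^T(\theta-\theta^*)+w^TZ}{\sigma}.$$
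Then $\sigma\in[1/C,C]$, and for almost every $\theta$,
$$\partial_w\xi=\sqrt n\,\hat\beta\sigma,\qquad\partial_w(\hat\beta n\mathcal R_n)=\sqrt n\,\hat\beta\,(\sigma\xi+w^Te).$$

Let $f$ be the solution of $f'(\xi)-\xi f(\xi)=\mathbf 1(\xi\le t)-\Phi(t)$ with $|f|\le1$. Let $\chi$ be a Lipschitz cutoff that equals one on $B_{1/2}(\theta^*)$ and vanishes outside $B_1(\theta^*)$. Integrating $\chi f(\xi)$ by parts in the direction $w$ gives
$$\Big|\int\chi\,\{f'(\xi)-\xi f(\xi)\}\,d\Pi\Big|\le C\int|w^Te|\,d\Pi+Cn^{-1/2}.$$
By Lemma 2, removing $\chi$ costs at most $Ce^{-n/C}$ in expectation. Choosing $t=w^TZ/\sigma$, we obtain
$$\mathbb E|U-\Phi(w^TZ/\sigma)|\le C\,\mathbb E\int|w^Te|\,d\Pi+Cn^{-1/2}.$$

Replacing $\hat\beta$ in $\sigma$ by a deterministic $\beta\in[1/B,B]$ costs at most $C\,\mathbb E|\hat\beta-\beta|$. The variable $w^TZ$ is a normalized sum of centered i.i.d. terms with bounded third moments and variance $w^T\Delta w\ge1/C$. It is therefore within $Cn^{-1/2}$ of $N(0,w^T\Delta w)$ in $W_1$ (Chen et al., 2011).

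For standard normal $N$, the $W_1$ distance between $\Phi(\sqrt aN)$ and the uniform law is
$$\Gamma(a)=\mathbb E|\Phi(\sqrt aN)-\Phi(N)|=\pi^{-1}\big|\arctan\sqrt a-\pi/4\big| .$$
We have proved the two-sided estimate
$$\Big|\operatorname{err}(u;\theta^*)-\Gamma\Big(\frac{\beta\,w^T\Delta w}{w^THw}\Big)\Big|\le C\Big\{\mathbb E\int|w^Te|\,d\Pi+n^{-1/2}+\mathbb E|\hat\beta-\beta|\Big\}. \tag{19}$$
Over a frame, $\sum_j(w_j^Te)^2\le C\|e\|^2$. By Lemma 2, the squares of the right side of (19) sum to at most $Cd(d/n)^\gamma+Cd(\mathbb E|\hat\beta-\beta|)^2$.

Take $\beta=\beta^*$, which lies in $[2/L^3,L^2]$. The $\Gamma$ term is at most $C\|(\beta^*\Delta-H)w\|$, so its squares sum to at most $C\|\beta^*\Delta-H\|_F^2$. The matrix $\beta^*\Delta-H$ is traceless and has the form in Lemma 1 with a bounded weight. Its Frobenius norm is thus at most $C\Lambda_1$. ∎

### B.4 Proof of Theorem 3

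Let $A$ attain the supremum that defines $\Lambda_1$, and set
$$1/\sigma(x)=\tfrac34+\tfrac14\operatorname{sign}(x^TAx).$$
Then $\theta^*=0$, $\Delta=I$, and $\mathbb E[\psi(y,t)\mid x]=2\Phi(t/\sigma(x))-1$. After enlarging the constants, B.2 holds with $\gamma=1/2$, and A.3 holds by (3).

The Hessian is $H=\sqrt{2/\pi}\,\mathbb E[xx^T/\sigma(x)]$. Since $\operatorname{tr}A=0$, for every $\beta$ we have
$$\|H-\beta I\|_F\ge\operatorname{tr}(AH)=\tfrac14\sqrt{2/\pi}\,\Lambda_1 .$$

Let $u_j$ be the eigenvectors of $H$, with eigenvalues $a_j\in[1/C,C]$. The $\Gamma$ term in (19) for $u_j$ is $\Gamma(\beta/a_j)\ge|a_j-\beta|/C$. These terms have squares summing to at least $\Lambda_1^2/C$. The squared remainders in (19) sum to at most $Cd(d/n)^{1/2}$. This proves the theorem when $d/n$ is small. Otherwise it is trivial by (2). ∎

## C Proof of Technical Details

### C.1 Proof of Lemma 2

Write $s=\|\theta-\theta^*\|$ and $W(\theta)=(\mathcal R_n-\mathcal R)(\theta)-(\mathcal R_n-\mathcal R)(\theta^*)$. Let $\epsilon_i$ be independent random signs. Symmetrization, contraction (Ledoux and Talagrand, 1991, Theorem 4.12), a $\frac12$-net of the sphere and A.1 give, for $0<ar\le1/C$,
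$$\mathbb E\exp\Big(an\sup_{s\le r}|W|\Big)\le\mathbb E\exp\Big(4Lar\Big\|\sum_i\epsilon_ix_i\Big\|\Big)\le5^de^{Cna^2r^2}.$$
For $d\le t\le4Rn$, it follows that $\sup_{s\le r}|W|\le Cr\sqrt{t/n}$ with probability at least $1-e^{-t}$.

Apply this with $r=2^j\sqrt{T/n}$ and $t=2^jT$, for all $j\ge0$ with $r\le4R$. Note that $C2^{3j/2}\le4^j/(8L)+C'$. With probability at least $1-Ce^{-T}$, we then have $|W|\le s^2/(2L)+CT/n$ on $\Theta$. On this event,
$$s^2/(2L)-CT/n\le\mathcal R_n(\theta)-\mathcal R_n(\theta^*)\le Cs^2+CT/n .$$

Bound the normalizing constant from below by integrating over $B_{\sqrt{d/n}}(\theta^*)$, whose volume is at least $n^{-d/2}$. On the same event, and for all learning rates in $[1/B,B]$ simultaneously,
$$\Pi\le e^{C_1T}\,\mathcal N,\qquad\mathcal N=N(\theta^*,BLI/n). \tag{20}$$
The measure $\mathcal N$ does not depend on the data.

Now fix $\theta$. By B.2, $\|\mathbb Ee(\theta)\|\le C\sqrt n\,s^2$. For a unit vector $u$ and $k\ge2$, Assumptions A.1 and B.2 give
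$$\mathbb E\big|\{\psi(y,x^T\theta)-\psi(y,x^T\theta^*)\}\,u^Tx\big|^k\le C^kk!\,s^{2\gamma}.$$
By Bernstein's inequality and a net,
$$\|e(\theta)-\mathbb Ee(\theta)\|\le C(s^\gamma\sqrt t+t/\sqrt n)$$
with probability at least $1-2\cdot5^de^{-t}$. For $t\ge d$, we also have $\mathcal N(s^2>Ct/n)\le e^{-t}$.

Take $t$ to be a large constant multiple of $T$. Under $\mathbb P\otimes\mathcal N$, the set
$$E=\{s^2>CT/n\}\cup\{\|e\|^2>CT(T/n)^\gamma\}$$
then has probability at most $e^{-(C_1+1)T}$. By (20), $\mathbb E\,\Pi(E)\le Ce^{-T}$. This proves the first claim.

For the second, integrate this tail bound over $T\in[d,n]$. The remaining tail contributes at most $Cn^2e^{-n/2}$ by Cauchy–Schwarz, because $\sup_\Theta\|e\|$ has $L^4$ norm at most $Cn$. ∎

### C.2 Proof of Lemma 3

*Under A.3.* Take $\Theta_0=B_{r_0}(\theta^*)$, with $r_0\le1/(200BL^2)$ small. Property 1 then holds with constant 2.

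For property 2, recall that $H\succcurlyeq2I/L$. Choose $T_1=T_1(L)$ so that
$$f_u=\rho''(y,x^T\theta^*)\min\{(u^Tx)^2,T_1^2\}$$
has mean at least $1/L$ for every unit $u$. With $k_\theta=\min\{|x^T(\theta-\theta^*)|,1\}$, we have
$$\rho''(y,x^T\theta)(u^Tx)^2\ge f_u-LT_1^2k_\theta,\qquad\mathbb Ek_\theta\le r_0 .$$
Both $f_u$ and $k_\theta$ are bounded Lipschitz functions of a linear form in $x$. By contraction, the expected uniform deviation of their sample means is at most $C\sqrt{d/n}$. The bounded differences inequality gives property 2 when $r_0$ and $\kappa_0$ are small.

For property 4, note that $\mathbb E[\omega\,\psi(y,x^T\theta^*)^2]=\operatorname{tr}\Delta/d\ge1/L$. Also
$$|\bar\psi-\psi(y,x^T\theta^*)|\le L\langle|x^T(\theta-\theta^*)|\,G_z\rangle .$$
Bound (5) uses only property 1. It shows that the right side, multiplied by $\sqrt\omega$, has $L^2$ norm at most $Cr_0$. This gives property 4 for small $r_0$.

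Once $r_0$ is fixed, property 3 follows from Lemma 2 with $T=r_0^2n/C$, applied to samples of sizes $n$ and $n-1$. We take $\kappa_0$ small enough that $T\ge d$.

*Under A.3′.* Take $\Theta_0=\Theta$. Property 1 follows from sub-Gaussianity, and property 2 follows from $\lambda\ge1/L$.

With probability at least $1-e^{-n}$, the design matrix has operator norm at most $C\sqrt n$. In that case
$$\big|\mathcal R_n(\theta)-\mathcal R_n(0)-\lambda\|\theta\|^2/2\big|\le C\|\theta\|,$$
with $C$ independent of $R$. Comparing with the mass of the unit ball, for large $R$,
$$\Pi(\|\theta\|>R/2)\le e^{Cn}\,d\int_{R/2}^\infty s^{d-1}e^{-ns^2/(4BL)}\,ds\le e^{-n}.$$
This gives property 3.

Finally, $\psi(y,\cdot)$ is continuous and never vanishes, so it has constant sign. Two applications of Jensen's inequality, followed by (5), give
$$\mathbb E_z[\omega\bar\psi^2]\ge L^{-2}\exp\big\{-2L\,\mathbb E_z[\omega\langle|x^T\theta|G_z\rangle]\big\}\ge1/C. \qquad∎$$

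### C.3 Proof of Equation (2)

Diagonalizing $A$ and using A.1 gives $\|x^TAx\|_4\le C\sqrt d\,\|A\|_F$. This proves $\Lambda_2\le C\sqrt d$. Hölder's inequality gives $\|Y\|_2^3/\|Y\|_4^2\le\|Y\|_1\le\|Y\|_2$, which yields the bounds on $\Lambda_1$.

The traceless symmetric matrices form a space of dimension $(d-1)(d+2)/2$. Summing $\mathbb E(x^TAx)^2$ over an orthonormal basis of this space gives $(1-1/d)\,\mathbb E\|x\|^4\ge d(d-1)$. Hence $\Lambda_2^2\ge2d/(d+2)\ge1$. ∎
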